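\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\mm}{\mathfrak{m}}
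\newcommand{\qpol}{\mathrm{Q}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\ltensor}{\overset{\mathbf{L}}{\otimes}}
\newcommand{\one}{\ensuremath{(\mathrm{i})}}
\newcommand{\two}{\ensuremath{(\mathrm{ii})}}
\newcommand{\three}{\ensuremath{(\mathrm{iii})}}
\newcommand{\four}{\ensuremath{(\mathrm{iv})}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\fmod}{mod}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\SL}{SL}

\title{Geometric Reid's recipe for arbitrary stability parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Each generic stability parameter for a consistent dimer model gives a derived equivalence between the Jacobian algebra and a crepant resolution. For one special parameter, Bocklandt, Craw and Quintero V\'elez proved that the nonzero vertex simples are sent to pure sheaves. We extend their recipe to every generic parameter and every vertex, and we give necessary and sufficient conditions for purity. These follow from a criterion for arbitrary tilting bundles on schemes, possibly singular, that are projective over an affine base with fibres of dimension at most two. For globally generated tilting bundles we also obtain the optimal bound on the cohomological amplitude in every fibre dimension. Examples show that the criterion cannot be replaced by the known condition on GIT walls, and that some crepant resolutions admit no parameter for which the original theorem holds.
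\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $\qpol$ be a consistent dimer model with Jacobian algebra $A$, and let $X=\Spec Z(A)$ be the corresponding Gorenstein toric threefold, with torus-invariant point $x_0$. By work of Ishii--Ueda~\cite{IU08,IU15,IU16}, every generic stability parameter $\theta$ determines a crepant resolution $\tau\colon Y=\cM_\theta\to X$ whose tautological bundle $T=\bigoplus_{i\in\qpol_0}L_i$ induces an equivalence
\begin{equation}\label{eqn:Psi}
\Psi(-)=T^\vee\ltensor_A-\;\colon D^b(\fmod A)\longrightarrow D^b(\coh Y).
\end{equation}
Geometric Reid's recipe asks for the images of the vertex simple modules $S_i$. The first question is whether $\Psi(S_i)$ is a \emph{pure sheaf}, meaning a shift of a coherent sheaf.

For the $G$-Hilbert scheme of a finite abelian subgroup $G\subset\SL(3)$, this was answered by Cautis--Logvinenko~\cite{CL}, Logvinenko~\cite{Log10} and Cautis--Craw--Logvinenko~\cite{CCL}. Bocklandt--Craw--Quintero V\'elez~\cite[Theorems~1.1 and~1.4]{BCQV} treated all consistent dimer models, for a parameter $\vartheta$ that is positive away from one vertex $0$. They showed that $\Psi(S_i)$ is pure for $i\neq0$, that $\Psi(S_0)$ is the dualising complex of $\tau^{-1}(x_0)$, and that the degree of the pure sheaf is governed by the walls of the chamber containing $\vartheta$. The combinatorics of this chamber was developed in \cite{CHT,Craw}. Recently Craw--Lin--Yamagishi~\cite{CLY} proved purity for the nontrivial representations of every finite subgroup of $\SL(3,\mathbb{C})$, again on the $G$-Hilbert scheme.

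All of these purity theorems concern the special chamber, in which $T$ is globally generated. Purity can fail in other chambers. Our aim is to determine exactly when it holds, and what replaces it when it does not.

\subsection{Main results}
Assume that $\qpol$ has at least two vertices, and fix a generic parameter $\theta$ and a vertex $i$. Each arrow of $\qpol$ defines a map of line bundles on $Y$. Let $Z_i\subset Y$ be the common zero scheme of the arrows with tail $i$ if $\theta_i\geq0$, and of the arrows with head $i$ if $\theta_i<0$. Each torus-invariant prime divisor $E_\rho\subset Y$ corresponds to a $\theta$-stable perfect matching $\Pi_\rho$. If $m$ arrows have tail $i$, set
\[
\nu_\rho(i):=m-1-\#\{a\in\Pi_\rho\mid a\text{ has tail }i\}-\#\{a\in\Pi_\rho\mid a\text{ has head }i\}.
\]
Finally, call $i$ \emph{separating} if there is a torus-invariant $\theta$-stable module such that, in the quiver formed by its nonzero arrows, $i$ is a sink or a source whose removal disconnects the remaining vertices.

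\begin{theorem}[Geometric Reid's recipe for arbitrary stability]\label{thm:dimer}
Let $\qpol$ be a consistent dimer model, let $\theta$ be any generic parameter and let $i$ be any vertex.
\begin{enumerate}
\item[\one] There is an exact triangle
\begin{align*}
&\cF_i[1]\longrightarrow\Psi(S_i)\longrightarrow L_i^{-1}\vert_{Z_i}&&\text{if }\theta_i\geq0,\\
&\cF_i[1]\longrightarrow\Psi(S_i)^\vee[3]\longrightarrow L_i\vert_{Z_i}&&\text{if }\theta_i<0,
\end{align*}
where the sheaf $\cF_i$ is zero or Cohen--Macaulay of dimension two. Its length at the generic point of $E_\rho$ is $\max(\nu_\rho(i),0)$.
\item[\two] If $Z_i\neq\emptyset$, then $\cF_i=0$ if and only if $Z_i$ is connected and every arrow incident to $i$ vanishes at some point of $Z_i$.
\item[\three] The vertex $i$ is not separating if and only if $\Psi(S_i)$ is a shift either of a Cohen--Macaulay sheaf of dimension two or of a line bundle on a smooth rational curve.
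\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:pure}
The object $\Psi(S_i)$ is a pure sheaf if and only if one of the following holds:
\begin{enumerate}
\item[\one] $Z_i=\emptyset$;
\item[\two] $\theta_i>0$, the locus $Z_i$ is connected, and every arrow with head $i$ has a zero on $Z_i$;
\item[\three] $\theta_i<0$, and either $\dim Z_i\leq1$ or $i$ is not separating.
\end{enumerate}
\end{corollary}

Each condition can be read from the finitely many torus-invariant stable modules. In a $\vartheta$-stable module every vertex is reached by a nonzero path from $0$, so no vertex $i\neq0$ is separating. The description of $\Psi(S_0)$ in \cite{BCQV} is an instance of Theorem~\ref{thm:dimer}\two, as we show in Section~\ref{sec:gg}.

Apart from the formula for the lengths, the proof uses neither toric geometry nor the Calabi--Yau property. Let $\tau\colon Y\to X=\Spec R$ be any projective morphism of schemes of finite type over an algebraically closed field, with $R=H^0(\OO_Y)$. Let $T$ be any tilting bundle on $Y$, put $A=\End(T)$, and define $\Psi$ by \eqref{eqn:Psi}. Write $V_y$ for the fibre of $T$ at a closed point $y$, regarded as an $A$-module, and $\DD$ for Grothendieck duality on $Y$. A simple $A$-module $S$ is annihilated by the ideal $\mm_x$ of a unique closed point $x\in X$; we say that $S$ lies over $x$. Set
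\[
F:=\tau^{-1}(x),\qquad d:=\dim F.
\]
If $d=0$ then $\Psi(S)$ is the structure sheaf of a point, so we assume $d\geq1$. We call $S$ \emph{non-separating} if $\Hom_A(V_y,V_y/S)$ is one-dimensional for every injection $S\to V_y$, and $\Hom_A(K,V_y)$ is one-dimensional for the kernel $K$ of every surjection $V_y\to S$.

\begin{theorem}\label{thm:general}
Let $T$ be any tilting bundle and let $S$ be a simple $A$-module with $d\leq2$.
\begin{enumerate}
\item[\one] If $S$ is not a quotient of any $V_y$, then $\Psi(S)$ has cohomology only in degrees $-1$ and $0$, and its cohomology in degree $-1$ is zero or Cohen--Macaulay of dimension two. Otherwise the same holds for $\DD\Psi(S)$.
\item[\two] The module $S$ is non-separating if and only if $\Psi(S)$ is a shift either of a Cohen--Macaulay sheaf of dimension two or of a line bundle on a smooth rational curve.
\end{enumerate}
\end{theorem}

In the globally generated case the method works for every $d$.

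\begin{theorem}\label{thm:gg}
Suppose that $T$ is globally generated and has $\OO_Y$ as a summand, with idempotent $e_0\in A$. Let $S$ be a simple $A$-module.
\begin{enumerate}
\item[\one] If $e_0S=0$ and $d\leq2$, then $\Psi(S)$ is $\OO_\ell(-1)$ for a smooth rational curve $\ell$, or it is $\cF$ or $\cF[1]$ for a Cohen--Macaulay sheaf $\cF$ of dimension two.
\item[\two] If $e_0S=0$ and $d\geq2$, then the cohomology of $\Psi(S)$ lies in $d-1$ consecutive degrees. This bound is optimal for every $d$.
\item[\three] If $e_0S\neq0$, $d\leq2$ and $T$ is a sum of line bundles, then $\Psi(S)$ is the dualising complex of the scheme-theoretic fibre $F$.
\end{enumerate}
\end{theorem}

Thus both parts of \cite[Theorem~1.1]{BCQV}, and the purity theorem of \cite{CLY}, are special cases of statements that allow $Y$ to have any dimension and any singularities. The case $d=1$ goes back to Van den Bergh~\cite{VdB}.

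The main step produces a pencil of extensions of $V_y/S$ by $S$. Such pencils occur in the study of walls in \cite{CI,IU16}, and the device of mapping $V_{y'}$ onto $V_y/S$ is used for $G$-clusters in \cite[\S4]{CLY}. Here we must do without a wall and without a cyclic generator. Our last result shows that this is unavoidable, and that three other natural strengthenings are false.

\begin{proposition}\label{prop:limits}
\leavevmode
\begin{enumerate}
\item[\one] If the hyperplane $(\theta_i=0)$ meets the closure of a chamber of a consistent dimer model in codimension one, then $i$ is not separating for that chamber. The converse is false.
\item[\two] There is a consistent dimer model and a projective crepant resolution $Y$ such that, for every generic $\theta$ with $\cM_\theta\cong Y$, at least two of the objects $\Psi(S_i)$ are not pure.
\item[\three] Purity in Theorem~\ref{thm:gg}\one\ fails for $d=3$, even for a sum of line bundles on a smooth toric Calabi--Yau fourfold.
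\item[\four] Theorem~\ref{thm:gg}\three\ fails without the hypothesis on line bundles, even for the $G$-Hilbert scheme of a finite subgroup of $\SL(3)$.
\end{enumerate}
\end{proposition}

\subsection{Future directions}
We determine the support and multiplicities of $\cF_i$, but we give no combinatorial presentation of this sheaf in the style of \cite{CCL}. Nor do we characterise the crepant resolutions that admit a chamber in which all but one of the vertex simples have pure images. Finally, our examples for the optimality of Theorem~\ref{thm:gg}\two\ are singular when $d\geq4$, and we do not know the best bound for smooth Calabi--Yau varieties in that range.

\section{Preliminaries}
In this section we collect the facts about tilting, duality and dimer models that we need. The field $\kk$ is algebraically closed, and it has characteristic zero whenever dimer models or finite groups appear. Points are closed unless stated otherwise, and a Cohen--Macaulay sheaf of dimension two is understood to have support of pure dimension two.

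\subsection{Tilting bundles and duality}
A vector bundle $T$ on $Y$ is tilting if $\Ext^k(T,T)=0$ for $k>0$ and $T$ generates the derived category of quasicoherent sheaves. In this case $A$ is finite over $R$, and
\[
\Phi(-):=\RG(T\otimes-)\colon D^b(\coh Y)\longrightarrow D^b(\fmod A)
\]
is an $R$-linear equivalence with inverse $\Psi$, whether or not $Y$ is smooth \cite[Theorem~7.6]{HVdB}. The dual bundle $T^\vee$ is also tilting, with endomorphism algebra $A^{\mathrm{op}}$; write $\Psi'$ for its functor \eqref{eqn:Psi}.

Let $\DD=\mathbf{R}\mathcal{H}om(-,\omega_Y^\bullet)$, normalised so that $\DD\OO_y\cong\OO_y$. On a smooth Calabi--Yau threefold this is $(-)^\vee[3]$. If $\cE$ has proper support, then $\RG(T^\vee\otimes\DD\cE)\cong\RG(T\otimes\cE)^*$. For a finite-dimensional $A$-module $M$ we therefore have
\begin{equation}\label{eqn:dual}
\DD\Psi(M)\cong\Psi'(M^*),\qquad\text{and hence}\qquad\Psi(M),\ \DD\Psi(M)\in D^{\leq0}.
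\end{equation}
If a sheaf $\cG$ has support of dimension $e$, then $\DD\cG$ lies in degrees $[-e,0]$ and $H^{-e}(\DD\cG)\neq0$. Moreover, $\DD\cG$ is concentrated in degree $-e$ exactly when $\cG$ is Cohen--Macaulay of pure dimension $e$. Applying the first statement to the cohomology sheaves of $\DD\cE$ gives
\begin{equation}\label{eqn:depth}
\dim\supp\cE\leq d\ \text{ and }\ \DD\cE\in D^{\leq-s}\quad\Longrightarrow\quad\cE\in D^{\geq s-d}.
\end{equation}
This holds equally on any open subset of $Y$.

\subsection{The modules of points}
Since $V_y=\Phi(\OO_y)$, we have
\begin{equation}\label{eqn:orth}
\End_A(V_y)=\kk,\qquad\Ext_A^k(V_y,V_{y'})=0\quad\text{for all }k\text{ and all }y\neq y'.
\end{equation}
Fix a simple module $S$ over $x$, and write $\cE:=\Psi(S)$. The support of $\cE$ lies in $F$ by $R$-linearity, and it is connected because $\End(\cE)=\kk$.

\begin{lemma}\label{lem:points}
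The modules $V_y$ for $y\in F$ all have the same composition factors. If $d\geq1$, then $\supp\cE$ has no isolated point, and in particular $S\not\cong V_y$ for all $y$.
\end{lemma}
\begin{proof}
The finite-dimensional algebra $A/\mm_xA$ acts on $T\vert_F$. The multiplicity of a simple module in $V_y$ is the rank at $y$ of the summand cut out by a corresponding primitive idempotent. This rank is constant since $F$ is connected.

If the connected set $\supp\cE$ has an isolated point $y$, then $\cE$ is a sheaf of finite length by \eqref{eqn:dual} and \eqref{eqn:depth}. An inclusion $\OO_y\subseteq\cE$ gives $V_y\subseteq S$, so $V_y\cong S$. Then $V_{y'}\cong V_y$ for all $y'\in F$, and \eqref{eqn:orth} forces $d=0$.
\end{proof}

\subsection{Dimer models}\label{sec:dimerprelim}
We follow the conventions of \cite[\S2]{BCQV}. A parameter satisfies $\sum_i\theta_i=0$, and a module of dimension vector $(1,\dots,1)$ is $\theta$-stable if $\theta$ is positive on its nonzero proper submodules. We use the following results from \cite{IU08,IU15,IU16}, in the form recalled in \cite[\S\S2.4--2.5]{BCQV}.

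For a consistent dimer model and any generic $\theta$, the fine moduli space $\cM_\theta$ is a projective toric crepant resolution of $X$, and $T$ is tilting with $\End(T)\cong A$. The map of line bundles defined by an arrow $a$ vanishes to order one on those $E_\rho$ with $a\in\Pi_\rho$, and nowhere else. In particular, the boundary cycle of a face vanishes to order one on every $E_\rho$. The modules $S_i$ lie over $x_0$, and $1\leq d\leq2$. Passing from $T$ to $T^\vee$ amounts to reversing all arrows and replacing $\theta$ by $-\theta$.

\section{Computing images of simple modules}
In this section we locate the cohomology sheaves of $\cE=\Psi(S)$ and prove Theorem~\ref{thm:general}\one. When $T$ is a sum of line bundles, we then decide when $\cE$ is a sheaf in degree zero.

\subsection{The cohomology sheaves}
Consider the loci
\[
Z^+=\{y\mid\Hom_A(S,V_y)\neq0\},\quad Z^-=\{y\mid\Hom_A(V_y,S)\neq0\},\quad B=\{y\mid\Ext^1_A(V_y,S)\neq0\}.
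\]
Replacing $(T,S)$ by $(T^\vee,S^*)$ exchanges $\cE$ with $\DD\cE$ and $Z^+$ with $Z^-$. It preserves the property of being non-separating.

\begin{lemma}\label{lem:loci}
We have $Z^+=\supp H^0(\cE)$ and $Z^-=\supp H^0(\DD\cE)$, and at least one of these is empty. If $Z^-=\emptyset$, then $B=\supp H^{-1}(\DD\cE)$ and $\cE$ lies in degrees $[1-d,0]$.
\end{lemma}
\begin{proof}
If $\cK\in D^{\leq-k}$, then $\Hom(\cK,\OO_y[k])=\Hom(H^{-k}(\cK),\OO_y)$, which is nonzero exactly on the support of $H^{-k}(\cK)$. The three loci are therefore identified by \eqref{eqn:dual} and the isomorphisms
\[
\Hom(\cE,\OO_y[k])\cong\Ext_A^k(S,V_y),\qquad\Hom(\DD\cE,\OO_y[k])\cong\Ext_A^k(V_y,S).
\]
The bound on degrees follows from \eqref{eqn:depth}. If $y\in Z^+$ and $y'\in Z^-$, then the composite $V_{y'}\to S\to V_y$ is nonzero, so it is an isomorphism by \eqref{eqn:orth}. This contradicts Lemma~\ref{lem:points}.
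\end{proof}

\begin{proposition}\label{prop:CM}
Suppose that $d\leq2$ and $Z^-=\emptyset$. Put $\cF=H^{-1}(\cE)$ and $\cH=H^0(\cE)$.
\begin{enumerate}
\item[\one] The sheaf $\cF$ is zero or Cohen--Macaulay of dimension two.
\item[\two] If $\cH\neq0$, then $S$ is a submodule of $M:=H^0(Y,T\otimes\cH)$, and the following are equivalent: $\cF=0$; $S=M$; $S$ is a direct summand of $M$.
\end{enumerate}
\end{proposition}
\begin{proof}
For \one\ it suffices to prove that $\DD\cF\in D^{\leq-2}$. If $\cH=0$, this holds because $\cE=\cF[1]$ and $\DD\cE\in D^{\leq-1}$.

Suppose that $\cH\neq0$, and apply $\Phi$ to the triangle $\cE\to\cH\to\cF[2]$. The support of $\cF$ has dimension at most two, so $\Phi(\cF[2])\in D^{\leq0}$. Hence $\Phi(\cH)\in D^{\leq0}$, that is, $\Phi(\cH)=M$. The map $S\to M$ is nonzero and therefore injective, so
\[
\cF[2]\cong\Psi(M/S).
\]
Now \eqref{eqn:dual} gives $\DD\cF\in D^{\leq-2}$. We also see that $\cF=0$ if and only if $S=M$. Finally, if $S$ is a summand of $M$, then $\cE$ is a summand of the sheaf $\cH$, and so $\cF=0$.
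\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}\one]
If $Z^-=\emptyset$, apply Lemma~\ref{lem:loci} and Proposition~\ref{prop:CM}. Otherwise $Z^+=\emptyset$, and we apply them to $(T^\vee,S^*)$.
\end{proof}

\subsection{Sums of line bundles}
Let $T=\bigoplus_jL_j$ be a sum of line bundles, with idempotents $e_j$. Suppose that $S$ is one-dimensional, with $e_iS=S$. Then $a\in A$ acts on $S$ by the value at $x$ of $e_iae_i\in R$. Consequently
\begin{equation}\label{eqn:H0}
H^0(\cE)=T^\vee\otimes_AS\cong L_i^{-1}\vert_Z,
\end{equation}
where $Z$ is the common zero scheme of $\mm_x$ and of all maps $L_i\to L_j$ with $j\neq i$.

\begin{proposition}\label{prop:linebundles}
Suppose that $d\leq2$ and $Z\neq\emptyset$. Then $\cE\cong L_i^{-1}\vert_Z$ if and only if $Z$ is connected and every map $b\colon L_j\to L_i$ with $j\neq i$ has a zero on $Z$. It suffices to test those $b$ that belong to a given set of maps between summands which generates $A$ as an $R$-algebra.
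\end{proposition}
\begin{proof}
Since $Z^+\neq\emptyset$ we have $Z^-=\emptyset$, so Proposition~\ref{prop:CM} applies. Here
\[
M=\bigoplus_jH^0(Z,L_j\otimes L_i^{-1}),
\]
and $S$ is spanned by $1\in H^0(\OO_Z)$. If $S=M$, then $Z$ is connected and $L_j\otimes L_i^{-1}$ is nontrivial on $Z$ for $j\neq i$. Thus every $b$ has a zero.

Conversely, suppose that the conditions hold. As $Z$ is proper and connected, a function on $Z$ takes the same value at all points. Let $\lambda\colon M\to\kk=S$ be the projection to $H^0(\OO_Z)$ followed by this value. We check on generators that $\lambda$ is $A$-linear. This is clear for elements of $R$, for maps $L_i\to L_i$, and for maps with target $L_j$ where $j\neq i$. For a generator $b\colon L_j\to L_i$ with $j\neq i$ and for $u\in M$, the function $bu$ has a zero on $Z$, so $\lambda(bu)=0=b\lambda(u)$. Hence $\lambda$ splits the inclusion $S\subseteq M$, and Proposition~\ref{prop:CM}\two\ gives the result.
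\end{proof}

\section{The main result for non-separating simples}
In this section we prove Theorems~\ref{thm:general}\two\ and~\ref{thm:gg}. The key point is that if two of the modules $V_y$ have the same quotient by a non-separating simple $S$, then they lie in a pencil that determines $\Psi(S)$.

\subsection{Pencils of extensions}
We begin with two openness statements. The second is a form of the familiar fact that deformations of a point sheaf are point sheaves.

\begin{lemma}\label{lem:surj}
Let $P$ be a finite-dimensional $A$-module. If $\Hom_A(V_y,P)$ is spanned by a surjection, then every nonzero homomorphism $V_{y'}\to P$ is surjective for $y'$ near $y$. The same holds for homomorphisms $P\to V_{y'}$.
\end{lemma}
\begin{proof}
In the projective bundle of lines in $T^\vee\otimes_\kk P$, the maps that are $A$-linear and not surjective form a closed subset. Its image in $Y$ is closed and does not contain $y$. For the second statement use $P^*\otimes_\kk T$.
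\end{proof}

\begin{lemma}\label{lem:deform}
Let $\cV$ be a vector bundle on a smooth curve $U$, with an $\OO_U$-linear action of $A$ in which a power of $\mm_x$ acts as zero. Suppose that $\cV_u\cong V_y$ for some $u\in U$. After shrinking $U$ around $u$, there is a morphism $f\colon U\to F$ with $\cV_t\cong V_{f(t)}$ for all $t\in U$.
\end{lemma}
\begin{proof}
We may assume that $U$ is affine and that $u$ is cut out by a function $\pi$. The pullback of $T$ to $Y\times U$ is tilting, so $\cK:=T^\vee\ltensor_A\cV$ lies in $D^b(\coh(Y\times U))$. It is supported on $F\times U$, which is proper over $U$, and its derived restriction to $Y\times\{t\}$ is $\Psi(\cV_t)$. There are exact sequences
\[
0\longrightarrow H^q(\cK)/\pi\longrightarrow H^q(\Psi(\cV_u))\longrightarrow\ker\big(\pi\vert_{H^{q+1}(\cK)}\big)\longrightarrow0,
\]
where $\Psi(\cV_u)=\OO_y$. By Nakayama's lemma and properness, we may shrink $U$ so that $\cK$ is a sheaf. Then $\pi$ is injective on $\cK$, and $\cK/\pi\cong\OO_y$. After shrinking again, the support of $\cK$ is finite over $U$ and the pushforward of $\cK$ to $U$ is a line bundle. Therefore $\cK$ is a line bundle on the graph of a morphism $f$, as required.
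\end{proof}

\begin{proposition}\label{prop:pencil}
Let $S$ be non-separating, with $d\geq1$ arbitrary. Suppose that there are a module $W$, distinct points $y_1,y_2$, and exact sequences $0\to S\to V_{y_k}\to W\to0$ for $k=1,2$. Then $\Psi(S)$ is a line bundle on a smooth rational curve.
\end{proposition}
\begin{proof}
Call a point $y$ \emph{good} if $V_y$ is an extension of $W$ by $S$. Such an extension does not split, because $V_y$ is indecomposable and $W\neq0$. Also $\Hom_A(V_y,W)$ is one-dimensional, because $S$ is non-separating. A good point $y$ therefore determines a point $g(y)$ in the projective space $\PP$ of lines in $\Ext^1_A(W,S)$.

Since $V_{y_1}\not\cong V_{y_2}$, the points $g(y_1)$ and $g(y_2)$ span a line $\Lambda\subseteq\PP$. Apply Lemma~\ref{lem:deform} to the universal extension over $\Lambda$, and extend the resulting map using properness of $F$. We obtain $f\colon\Lambda\to F$ such that, for general $t$, the point $f(t)$ is good and $g(f(t))=t$. Let $\ell$ be the reduced image of $f$.

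We claim that every point of $\ell$ is good. The sheaf of $A$-linear maps $f^*T\to W\otimes\OO_\Lambda$ is the kernel of a map of vector bundles whose general fibre has one-dimensional kernel, so it is a line bundle. Evaluation gives an $A$-linear map from $f^*T$ to a twist of $W\otimes\OO_\Lambda$, and on a general fibre this map is surjective with kernel $S$. Its image $\cW$ is torsion-free, hence locally free. Its kernel is therefore a subbundle of rank $\dim S$, and is annihilated by $\Ann(S)$. Thus $\cW_t\cong V_{f(t)}/S$ for every $t$. The non-separating condition gives
\[
\End_A(\cW_t)\subseteq\Hom_A(V_{f(t)},\cW_t)=\kk.
\]
In the variety of $A$-module structures on $\kk^{\dim W}$, the orbits of the modules $\cW_t$ thus all have the same dimension. They lie in the closure of the orbit of $W$, since $\cW_t\cong W$ for general $t$. Hence $\cW_t\cong W$ for all $t$, proving the claim.

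The spaces $\Hom_A(V_y,W)$ now have constant dimension one on the reduced curve $\ell$, so they form a line subbundle of $T^\vee\vert_\ell\otimes W$. Evaluation yields an exact sequence
\begin{equation}\label{eqn:family}
0\longrightarrow S\otimes\cL\longrightarrow T\vert_\ell\longrightarrow W\otimes\cN\longrightarrow0
\end{equation}
for line bundles $\cL,\cN$ on $\ell$. The kernel has this form because $A$ acts on it through $A/\Ann(S)=\End_\kk(S)$. The fibrewise extension classes give a nowhere vanishing section of $\Ext_A^1(W,S)\otimes\cL\otimes\cN^{-1}$. This makes $g\colon\ell\to\PP$ a morphism with $g^*\OO(1)\cong\cL\otimes\cN^{-1}$.

Since $g\circ f$ is the inclusion of $\Lambda$, the map $f$ is a closed immersion. So $\ell\cong\PP^1$ and $\cN\otimes\cL^{-1}\cong\OO_\ell(-1)$. Tensoring \eqref{eqn:family} with $\cL^{-1}$ and taking cohomology gives $\Phi(\cL^{-1})\cong S$.
\end{proof}

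\subsection{The criterion}
An injection $\iota\colon S\to V_y$ gives an exact sequence
\[
\End_A(V_y)\longrightarrow\Hom_A(V_y,V_y/S)\longrightarrow\Ext^1_A(V_y,S)\xrightarrow{\ \iota_*\ }\Ext^1_A(V_y,V_y).
\]
The first map has one-dimensional image, so
\begin{equation}\label{eqn:iota}
\dim\Hom_A(V_y,V_y/S)=1\iff\iota_*\text{ is injective.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:general}\two]
Both conditions are preserved by duality, so we may assume that $Z^-=\emptyset$.

Suppose that $S$ is non-separating. If $Z^+=\emptyset$, then $\cE=\cF[1]$ with $\cF$ Cohen--Macaulay of dimension two, by Proposition~\ref{prop:CM}. Away from $B$ we have $\DD\cE\in D^{\leq-2}$, so there $\cE$ is a sheaf by \eqref{eqn:depth}. In particular, if $B=\emptyset$ then $\cE$ is a Cohen--Macaulay sheaf of dimension two. In any case $\supp\cE=Z^+\cup B$.

It remains to treat the case where the closed sets $Z^+$ and $B$ are both nonempty. By connectedness they have a common point $y$. By Lemma~\ref{lem:points}, this point is not isolated in both of them. We verify the hypothesis of Proposition~\ref{prop:pencil} in two cases.

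\smallskip
\textsc{Case 1:} \emph{$y$ is not isolated in $B$.} Choose an injection $S\to V_y$ and put $W=V_y/S$. For $y'\in B\setminus\{y\}$, equation \eqref{eqn:orth} gives
\begin{equation}\label{eqn:compare}
\Hom_A(V_{y'},W)\cong\Ext^1_A(V_{y'},S)\neq0.
\end{equation}
For $y'$ near $y$, Lemma~\ref{lem:surj} then provides a surjection $V_{y'}\to W$. Its kernel is isomorphic to $S$ by Lemma~\ref{lem:points}.

\smallskip
\textsc{Case 2:} \emph{$y$ is not isolated in $Z^+$.} Choose a nonsplit extension $0\to S\to P\to V_y\to0$. By \eqref{eqn:iota}, no nonzero map $S\to V_y$ extends to $P$. Hence $\Hom_A(P,V_y)$ is spanned by the given surjection. For $y'\in Z^+\setminus\{y\}$, restriction gives
\[
\Hom_A(P,V_{y'})\cong\Hom_A(S,V_{y'})\neq0.
\]
For $y'$ near $y$, Lemma~\ref{lem:surj} provides a surjection $P\to V_{y'}$ that is nonzero on $S$. Its kernel $S'$ is isomorphic to $S$ by Lemma~\ref{lem:points}, and $S\cap S'=0$. Thus $V_y$ and $V_{y'}$ are both extensions of $W=P/(S\oplus S')$ by $S$.

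\smallskip
In both cases $\cE$ is a line bundle on a smooth rational curve.

Conversely, suppose that $\cE$ has one of the stated forms, and let $\iota\colon S\to V_y$ be an injection. Then $H^0(\cE)\neq0$, so $\cE$ lies in degree zero. If $\cE$ is Cohen--Macaulay of dimension two, then $\Ext^1(\OO_y,\cE)=\Hom(\DD\cE,\OO_y[1])=0$. If $\cE$ is a line bundle on a smooth curve, this space is one-dimensional, spanned by the class of $0\to\cE\to\cE(y)\to\OO_y\to0$. The pushout of that class along $\cE\to\OO_y$ is $\cE(y)/\cE(-y)$, which does not split. In either case $\iota_*$ is injective, so $S$ is non-separating by \eqref{eqn:iota}.
\end{proof}

\subsection{The globally generated case}\label{sec:gg}

\begin{proof}[Proof of Theorem~\ref{thm:gg}]
The map $Ae_0=H^0(T)\to V_y$ is surjective, so each $V_y$ is generated by the line $e_0V_y$.

Suppose that $e_0S=0$. Then $Z^-=\emptyset$. Any quotient $W=V_y/S$ is generated by the line $e_0W$. So for every $y'$, the space $\Hom_A(V_{y'},W)$ has dimension at most one and its nonzero elements are surjective. In particular, $S$ is non-separating.

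For \one, apply Theorem~\ref{thm:general}. By its first part, a line bundle on a curve can occur only in degree zero. This line bundle is $\OO_\ell(-1)$ because $\RG(\cE)=e_0S=0$.

For \two, if $Z^+=\emptyset$ then $\cE$ lies in degrees $[1-d,-1]$ by Lemma~\ref{lem:loci}. If $B$ is finite, then $\DD\cE$ is built from an object of $D^{\leq-2}$ and a sheaf of finite length in degree $-1$. Their duals lie in $D^{\geq2-d}$ and in degree $1$ respectively, so $\cE$ lies in degrees $[2-d,0]$. In the remaining case choose $y\in Z^+$ and $y'\in B\setminus\{y\}$. By \eqref{eqn:compare} there is a nonzero map $V_{y'}\to V_y/S$. It is surjective, and its kernel is $S$ by Lemma~\ref{lem:points}. So $\cE$ is a sheaf by Proposition~\ref{prop:pencil}. Optimality is shown in Example~\ref{exa:sharp}.

For \three, we may shrink $X$ around $x$ and discard repeated summands of $T$, since neither operation changes the images of the simples over $x$. We may thus assume that $L_0=\OO_Y$ is the only summand that is trivial near $F$. For $j\neq0$, every section of $L_j$ then has a zero on $F$, so every composite $\OO_Y\to L_j\to\OO_Y$ lies in $\mm_x$. Hence $a\mapsto(e_0ae_0)(x)$ defines a one-dimensional module. This module is $S$, because a simple module not annihilated by $e_0$ is determined by the corresponding simple module over $e_0Ae_0=R$.

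We apply Proposition~\ref{prop:linebundles} to $(T^\vee,S^*)$ with $i=0$. The ideal of $Z$ is generated by $\mm_x$ and the images of the maps $L_j\to\OO_Y$ for $j\neq0$. These images lie in $\mm_x\OO_Y$ because $L_j$ is globally generated. Thus $Z=F$ as schemes. The fibre is connected, and every map $L_j^{-1}\to\OO_Y$ has a zero on it. Therefore $\DD\Psi(S)\cong\OO_F$, and $\Psi(S)\cong\DD\OO_F$ is the dualising complex of $F$.
\end{proof}

\subsection{The recipe for dimer models}

\begin{proof}[Proof of Theorem~\ref{thm:dimer}]
Passing to $T^\vee$ if necessary, we may assume that $\theta_i\geq0$. Then $Z^-=\emptyset$ by stability. The annihilator of $S_i$ in $Ae_i$ is generated by the arrows with tail $i$, so the scheme $Z$ in \eqref{eqn:H0} is $Z_i$. Proposition~\ref{prop:CM} gives the triangle in \one\ and the Cohen--Macaulay property. Proposition~\ref{prop:linebundles} gives \two, since the arrows and idempotents generate $A$.

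To compute the lengths we use the standard projective resolution of $S_i$. As in \cite[Lemma~3.3]{BCQV}, whose proof does not involve the parameter, it represents $\Psi(S_i)$ by the complex
\[
L_i^{-1}\longrightarrow\bigoplus_{b\colon h\to i}L_h^{-1}\longrightarrow\bigoplus_{a\colon i\to j}L_j^{-1}\longrightarrow L_i^{-1}
\]
in degrees $[-3,0]$. The outer maps are given by the arrows. The middle map is given, with signs, by the paths that complete an adjacent pair $a,b$ to the boundary of a face. Embed the summands of the first three terms in the last term using, respectively, a boundary cycle at $i$, a path that completes $b$ to a boundary cycle, and the arrow $a$.

Let $\OO$ be the local ring at the generic point of $E_\rho$, with uniformiser $t$. Write $\varepsilon_c=1$ if an arrow $c$ lies in $\Pi_\rho$, and $\varepsilon_c=0$ otherwise. Over $\OO$, the embeddings identify our complex with the subcomplex
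\[
t\OO\longrightarrow\bigoplus_bt^{1-\varepsilon_b}\OO\longrightarrow\bigoplus_at^{\varepsilon_a}\OO\longrightarrow\OO
\]
of the augmented cellular chain complex of an $m$-gon, which is exact. The alternating sum of the lengths of the terms of the quotient complex is $-1+\sum_b(1-\varepsilon_b)-\sum_a\varepsilon_a=\nu_\rho(i)$. Hence
\[
\operatorname{length}H^{-1}-\operatorname{length}H^0=\nu_\rho(i).
\]
If some $\varepsilon_a$ is zero, then $H^0=0$ and $H^{-1}$ has length $\nu_\rho(i)$. Otherwise every $\varepsilon_b$ is zero, so $\nu_\rho(i)=-1$, while $H^0$ has length one. In that case $H^{-1}=0$. This proves \one.

For \three, note that $S_i\subset V_y$ exactly when $i$ is a sink for the nonzero arrows of $V_y$. In that case $\Hom_A(V_y,V_y/S_i)=\End_A(V_y/S_i)$, and its dimension is the number of connected components that remain after removing $i$. The closure of the torus orbit of $y$ is proper, so it contains a torus-invariant point. Every arrow that vanishes at $y$ also vanishes there. Thus $S_i$ is non-separating if and only if the vertex $i$ is not separating, and Theorem~\ref{thm:general}\two\ applies.
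\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pure}]
If $Z_i=\emptyset$ or $\theta_i>0$, the result follows from Theorem~\ref{thm:dimer}\one--\two. If $\theta_i=0$, then $Z_i=\emptyset$ by stability.

Suppose that $\theta_i<0$. Then $Z^+=\emptyset$, so $\Psi(S_i)$ lies in degrees $[-2,-1]$. Dualising the triangle gives $H^{-2}(\Psi(S_i))\cong H^{-2}(\DD(L_i\vert_{Z_i}))$, which is nonzero exactly when $\dim Z_i=2$. So $\Psi(S_i)$ is pure if $\dim Z_i\leq1$. If $\dim Z_i=2$, purity means that $\Psi(S_i)=\cG[2]$ for a sheaf $\cG$, which is then Cohen--Macaulay of dimension two by \eqref{eqn:dual}. By Theorem~\ref{thm:dimer}\three, this happens if and only if $i$ is not separating.
\end{proof}

\section{The limits of the recipe}
In this section we prove Proposition~\ref{prop:limits} and the optimality statement in Theorem~\ref{thm:gg}\two.

\subsection{Walls of the chamber}
Let $i$ be a separating sink for a chamber $C$, so that $V_y/S_i=W_1\oplus W_2$ for some $y$ and nonzero $W_1,W_2$. On $\overline C$ we have $\theta(W_k)\leq0$ and $\theta(W_1)+\theta(W_2)=-\theta_i$. Hence $\theta_i=0$ forces the independent condition $\theta(W_1)=0$, and $\overline C\cap(\theta_i=0)$ has codimension at least two. Sources are treated dually. This proves the first assertion of Proposition~\ref{prop:limits}\one.

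The counterexample to the converse uses the group for which Logvinenko~\cite[\S5]{Log08} studied a non-projective crepant resolution.

\begin{example}\label{exa:wall}
Let $G\subset\SL(3)$ be the group of order $12$ generated by the scalar matrices and the diagonal matrices with entries $\pm1$. Its McKay quiver is a consistent dimer model. The vertices are the characters $c_k$ of $x^k$ and $d_k$ of $x^kz$ for $k\in\ZZ/6$, and the arrows are
\[
x\colon c_k\to c_{k+1},\ d_k\to d_{k+1};\qquad y\colon c_k\to d_{k+3},\ d_k\to c_{k+5};\qquad z\colon c_k\to d_k,\ d_k\to c_{k+2}.
\]
We define three modules by listing the arrows that act as $1$; all others act as $0$. The numbers above the arrows are auxiliary weights.
\begin{align*}
V\colon\quad&z\colon\ c_5\xrightarrow{2}d_5\xrightarrow{1}c_1\xrightarrow{1}d_1\xrightarrow{8}c_3\xrightarrow{1}d_3,\qquad d_0\xrightarrow{1}c_2\xrightarrow{6}d_2\xrightarrow{5}c_4\xrightarrow{3}d_4,\\
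&y\colon\ c_5\xrightarrow{0}d_2,\quad d_5\xrightarrow{0}c_4,\quad c_1\xrightarrow{1}d_4,\qquad x\colon\ c_5\xrightarrow{7}c_0;\\[3pt]
V'\colon\quad&y\colon\ c_2\xrightarrow{4}d_5\xrightarrow{3}c_4\xrightarrow{1}d_1\xrightarrow{8}c_0\xrightarrow{1}d_3,\qquad d_0\xrightarrow{1}c_5\xrightarrow{10}d_2\xrightarrow{9}c_1\xrightarrow{10}d_4\xrightarrow{6}c_3,\\
&x\colon\ c_2\xrightarrow{1}c_3;\\[3pt]
V''\colon\quad&x\colon\ c_5\xrightarrow{9}c_0\xrightarrow{2}c_1\xrightarrow{3}c_2\xrightarrow{8}c_3\xrightarrow{1}c_4,\qquad d_0\xrightarrow{1}d_1\xrightarrow{8}d_2\xrightarrow{6}d_3\xrightarrow{5}d_4\xrightarrow{1}d_5,\\
&z\colon\ d_0\xrightarrow{0}c_2,\quad d_1\xrightarrow{0}c_3,\quad d_2\xrightarrow{1}c_4.
\end{align*}
In each case $x,y,z$ commute and the arrows of positive weight form a spanning tree. Incoming weight minus outgoing weight is, in all three cases, the parameter
\[
\theta(c_0,\dots,c_5)=(7,-1,-5,7,2,-9),\qquad\theta(d_0,\dots,d_5)=(-1,-7,1,1,4,1).
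\]
The value of $\theta$ on a submodule is the total weight entering it, so all three modules are stable. They remain stable under a small generic perturbation of $\theta$. Let $C$ be the chamber of such a perturbation.

For $[s:t]\in\PP^1$, modify $V$ by letting $x\colon c_5\to c_0$ act as $s$, and letting both $y\colon d_1\to c_0$ and $z\colon d_4\to c_0$ act as $t$. This gives a family of modules $\cV$ on $\PP^1$, with $\OO(1)$ at $c_0$ and $\OO$ at every other vertex. In each member, a submodule containing $c_5$ contains $c_0$. Every submodule therefore has the support of a submodule of $V$, and all members are stable.

Let $f\colon\PP^1\to Y$ classify this family. Since $\RG(\cV(-1))=S_{c_0}$, the object $\Psi(S_{c_0})$ is the pushforward by $f$ of a line bundle. So $Z_{c_0}$ is supported on $f(\PP^1)$. Removing $c_0$ does not disconnect any member of the family, and $c_0$ is never a source because $\theta(c_0)>0$. Thus $c_0$ is not separating.

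On the other hand, consider the submodules
\begin{gather*}
U_1=\{c_0,c_2,c_4,d_0,d_2,d_4\}\subset V,\qquad U_2=\{c_1,c_3,c_5,d_0,d_2,d_4\}\subset V',\\
U_3=\{c_0,\dots,c_5\}\subset V'',\qquad U_4=\{c_0,d_1,d_3\}\subset V',\qquad U_5=\{d_5\}\subset V''.
\end{gather*}
Every parameter $\eta$ satisfies
\[
2\eta(c_0)=\eta(U_1)+\eta(U_2)+\eta(U_3)+2\eta(U_4)+2\eta(U_5).
\]
All terms on the right are nonnegative on $\overline C$, so there $\eta(c_0)=0$ forces $\eta(d_5)=0$. The hyperplane $(\eta(c_0)=0)$ therefore meets $\overline C$ in codimension at least two. This completes the proof of Proposition~\ref{prop:limits}\one.
\end{example}

\subsection{Other crepant resolutions}

\begin{example}\label{exa:dP}
Take the standard consistent dimer model for the cone over the del Pezzo surface of degree six (phase I of $dP_3$ in \cite{FHKVW}). It has vertex set $\ZZ/6$ and arrows $a_j\colon j\to j+1$ and $b_j\colon j\to j+2$. Its faces are the hexagon formed by the $a_j$, the two triangles formed by the $b_j$, and the three squares with arrows $a_j,b_{j+1},a_{j+3},b_{j+4}$. There are twelve perfect matchings,
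\[
P_j=\{a_j,b_{j+2},b_{j+3}\}\qquad\text{and}\qquad\Pi_j=\{a_j,b_{j-1},b_j\}.
\]
The $P_j$ give the corners of the lattice hexagon in cyclic order, and every $\Pi_j$ gives its centre.

Join three alternate corners to each other and to the centre. This regular triangulation defines a projective crepant resolution $Y$ whose compact divisor is $\PP^2$. Suppose that $\cM_\theta\cong Y$. After rotating the labels, the stable matching of the centre is $\Pi_5=\{a_5,b_4,b_5\}$. The set $\Pi_5\cup P_4\cup P_0$ contains all arrows at vertex $0$, so these arrows cannot all vanish in a stable module. Hence the centre is joined to $P_1,P_3,P_5$. The modules at the torus-invariant points given by $\{\Pi_5,P_5,P_1\}$ and $\{\Pi_5,P_1,P_3\}$ have nonzero arrows
\[
1\leftarrow0\to2\to3\to4\to5\qquad\text{and}\qquad0\to1\to3\leftarrow2\to4\to5.
\]
The first shows that $0$ is a separating source. Both arrows with head $0$ lie in $\Pi_5$, so $Z_0\supseteq\PP^2$, and $\Psi(S_0)$ is not pure by Corollary~\ref{cor:pure}. The second shows that $\theta_3>0$ and $Z_3\neq\emptyset$. No arrow of $\Pi_5$ is incident to $3$, so $\cF_3$ has length one along $\PP^2$, and $\Psi(S_3)$ is not pure either. This proves Proposition~\ref{prop:limits}\two.
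\end{example}

\subsection{Higher dimension and higher rank}

\begin{example}\label{exa:sharp}
Let $d\geq2$, and let $Y'$ be the union of $\PP^{d-1}$ and $\PP^1$ glued transversally at a point $p$. Let $H$ and $N$ be the line bundles of degrees $(1,0)$ and $(0,1)$, and put
\[
T'=\OO\oplus H\oplus\dots\oplus H^{d-1}\oplus N.
\]
The bundle $H^a$ is filtered by $\OO_{\PP^1}(-1)$ and $\OO_{\PP^{d-1}}(a)$. Similarly, $H^{-a}\otimes N$ is filtered by $\OO_{\PP^1}$ and $\OO_{\PP^{d-1}}(-a)$, and $H^a\otimes N^{-1}$ is filtered by $\OO_{\PP^1}(-1)$ and $\mathcal{I}_p(a)$, where $\mathcal{I}_p\subset\OO_{\PP^{d-1}}$. It follows that $T'$ has no higher self-extensions and that $\RG(T'^\vee)=\kk$.

The thick subcategory generated by $T'$ contains all powers of $H$, by the Koszul complex, and also the structure sheaf of a point of $\PP^1\setminus\{p\}$. Hence it contains all powers of the ample bundle $H\otimes N$. Thus $T'$ is tilting, and $\RG(T'\otimes\omega^\bullet_{Y'})=\kk$ by duality.

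On $Y=Y'\times\PP^1$, which has dimension $d$, the tilting bundle $T=T'\boxtimes(\OO\oplus\OO(1))$ is globally generated. For $\cE=\omega_{Y'}^\bullet\boxtimes\OO(-1)$, the module $S=\Phi(\cE)$ is one-dimensional and $e_0S=0$. The complex $\cE$ has nonzero cohomology in degrees $1-d$ and $-1$. So the bound in Theorem~\ref{thm:gg}\two\ is attained.
\end{example}

\begin{example}\label{exa:CY4}
Let $Y'$ be the $G$-Hilbert scheme for the action of type $\frac16(1,2,3)$. Its fibre $F'$ over the origin has components of dimensions two and one; see \cite[\S1]{CLY}. Let $G$ act with these weights on the fibres of $\OO(-2)\oplus\OO\oplus\OO$ over $\PP^1$. Let $\pi\colon Y\to\PP^1$ be the relative $G$-Hilbert scheme, a locally trivial bundle with fibre $Y'$. The total space of $\OO(-2)$ is the minimal resolution of $\mathbb{A}^2/\{\pm1\}$, so $Y$ is a projective toric crepant resolution of the fourfold singularity $\frac1{12}(1,1,4,6)$.

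Let $\cT$ be the relative tautological bundle. It is a sum of line bundles, and it is tilting and generated by sections locally over $\PP^1$. Both $\pi_*\cT$ and $\mathbf{R}\pi_*(\cT\otimes\cT^\vee)$ are direct sums of bundles $\OO(2n)$ with $n\geq0$. Hence $T=\cT\oplus(\cT\otimes\pi^*\OO(1))$ is globally generated and has no higher self-extensions. It generates the derived category because $\OO\oplus\OO(1)$ does so on $\PP^1$.

Let $\cE$ be the relative dualising complex of the subbundle of $Y$ with fibre $F'$. By Theorem~\ref{thm:gg}\three\ on $Y'$, the complex $\mathbf{R}\pi_*(\cT\otimes\cE)=\mathbf{R}\pi_*\cE$ is a line bundle. Twist $\cE$ so that this line bundle is $\OO(-1)$. Then $S=\Phi(\cE)$ is one-dimensional and $e_0S=0$, but $\cE$ has nonzero cohomology in degrees $-2$ and $-1$. This proves Proposition~\ref{prop:limits}\three.
\end{example}

\begin{example}\label{exa:A5}
Let $G\subset\SL(3,\mathbb{C})$ be the product of the icosahedral group $A_5$ and the scalar group of order three. Let $Y$ be its $G$-Hilbert scheme, a crepant resolution whose tautological bundle is globally generated and tilting \cite{BKR}. Let $S_0$ be the trivial representation supported at the origin. By \eqref{eqn:dual} and the Koszul resolution, $\DD\Psi(S_0)$ is a complex
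\[
\cK_3\longrightarrow\cK_2\longrightarrow\cK_1\longrightarrow\OO_Y.
\]
Here $\cK_p$ is the sheaf of invariant rational $p$-forms on $\mathbb{C}^3$ generated over $\OO_Y$ by the invariant polynomial $p$-forms. The differential is contraction with the Euler vector field.

Measure the order of vanishing of a form at the origin by giving each coordinate and its differential degree one. On functions this is, up to scale, the valuation of the junior element $\frac13(1,1,1)$, so it defines a prime divisor on $Y$ \cite{IR}. The local ring $\OO$ of this divisor consists of the invariant rational functions of nonnegative order.

A homogeneous invariant polynomial $2$-form has degree divisible by three. In degree three, the only one up to scale is the contraction of the volume form, which is a cycle. There are none in degree six, because the irreducible $A_5$-summands of the quartic polynomials have dimensions $1,4,5,5$. Over $\OO$, every nonzero boundary in $\cK_1$ therefore has order at least nine.

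Now let $q$ and $h$ be algebraically independent $A_5$-invariants of degrees two and six. The form
\[
3(h/q^3)\,q^2dq-dh
\]
lies in the stalk of $\cK_1$, and it is a cycle by Euler's formula. It is nonzero of order six, so it is not a boundary. Hence $H^{-1}(\DD\Psi(S_0))\neq0$, and $\Psi(S_0)$ is not the dualising complex of any closed subscheme of $Y$. This proves Proposition~\ref{prop:limits}\four.
\end{example}

\end{document}
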